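\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{{\mathbb L}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\Char}{\operatorname{Char}}

\begin{document}

\title[On abstract homomorphisms of unipotent groups]
{On abstract homomorphisms of unipotent groups: a short proof of a theorem of Chatterjee}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\LL_1,\LL_2$ be fields of characteristic zero such that $\LL_1$ embeds in no matrix ring over $\LL_2$. P.~Chatterjee proved that every abstract homomorphism from the rational points of a unipotent $\LL_1$-group to those of a unipotent $\LL_2$-group has abelian image. We give a short proof of this theorem, which reduces it to the Heisenberg commutator relation and then examines one matrix entry of that relation. The method also gives Chatterjee's theorem on homomorphisms to groups of small cardinality, and it extends the first theorem to arbitrary linear targets.
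\end{abstract}

\maketitle

\section{Introduction}

Suppose that $G_1$ is a linear algebraic group over a field $\LL_1$ and that $G_2$ is one over a field $\LL_2$. A homomorphism $\phi:G_1(\LL_1)\to G_2(\LL_2)$ is called \emph{abstract} when no algebraicity or continuity is required of it. Since the work of O.~Schreier and B.~L.~van der Waerden \cite{ScV}, a guiding principle has been that such a map should come from a relation between the two fields. A.~Borel and J.~Tits \cite{BT} established this for absolutely simple groups, under isotropy and Zariski-density hypotheses. For elementary groups over rings, see M.~Kassabov and M.~Sapir \cite{KS} and I.~A.~Rapinchuk \cite{Ra}. For abstract automorphisms of nilpotent Lie groups, see T.~Tatsuno \cite{Ta}.

For unipotent groups the principle has to be qualified. Any two fields of characteristic zero admit non-zero additive maps between them, and these produce homomorphisms with abelian image. The first main theorem of P.~Chatterjee's paper \cite{Ch} says that between unrelated fields there are no other homomorphisms. Our purpose is to give a simpler proof of it.

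\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{main}
Let $\LL_1$ and $\LL_2$ be fields of characteristic zero, and suppose that there is no non-zero ring homomorphism $\LL_1\to{\rm M}_d(\LL_2)$ for any $d$. If $U$ is a unipotent group over $\LL_1$ and $\widetilde U$ is a unipotent group over $\LL_2$, then every abstract homomorphism $\phi:U(\LL_1)\to\widetilde U(\LL_2)$ has abelian image.
\end{thm}

In \cite{Ch} this theorem is an ingredient in the results on homomorphisms from solvable, real and $l$-adic groups to $p$-adic groups, which we do not revisit. Its proof there, the only earlier one known to us, is an induction through normal subgroups of codimension one. It applies the induction hypothesis to three auxiliary groups and uses the equality of abstract and algebraic commutator subgroups. It then passes to the Lie algebras of the Zariski closures of two images, and obtains a functional equation by expanding a conjugate in two ways in exponential coordinates.

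We induct through central quotients instead. This shows in a few lines, and for any target group, that a homomorphism with non-abelian image yields one-parameter subgroups $a,b,c$ of the target, with $c$ non-trivial, such that
\[
c(st)=a(s)\,b(t)\,a(-s)\,b(-t);
\]
see Proposition \ref{heis}. One matrix entry of this relation is already the required functional equation. No Lie theory or Zariski closure is needed in the target.

Two ingredients are borrowed. The idea of reading the multiplication of a ring from commutators in its Heisenberg group goes back to A.~I.~Mal'cev \cite{Ma}, and it is applied to linear representations in \cite{KS} and \cite{Ra}. The last step, in which $\LL_1$ acts on the span of the dilates of an additive function, is the argument of \cite[Lemma 4.1]{Ch}; it is given in full as Lemma \ref{dilate}.

Since Proposition \ref{heis} asks nothing of the target, it also gives at once the following result, which has a separate inductive proof in \cite{Ch}.

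\begin{thm}[{\cite[Theorem 1.3]{Ch}}]\label{card}
Let $U$ be a unipotent group over a field $\LL$ of characteristic zero, and let $H$ be a group with $|H|<|\LL|$. Then every abstract homomorphism $U(\LL)\to H$ has abelian image.
\end{thm}

One further paragraph removes from Theorem \ref{main} both the unipotence of the target and the condition on the characteristic of $\LL_2$.

\begin{thm}\label{linear}
Let $\LL_1,\LL_2$ be fields with $\Char\LL_1=0$, and suppose that there is no non-zero ring homomorphism $\LL_1\to{\rm M}_d(\LL_2)$ for any $d$. If $U$ is a unipotent group over $\LL_1$, then every abstract homomorphism $U(\LL_1)\to{\rm GL}_n(\LL_2)$ has abelian image.
\end{thm}

In \S 2 we list the textbook facts that are used. In \S 3 we prove Proposition \ref{heis} and Lemma \ref{dilate}, and in \S 4 we deduce Theorems \ref{main}, \ref{card} and \ref{linear}.

\section{Notation and background}

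We write $|S|$ for the cardinality of a set $S$ and ${\rm M}_d(\LL)$ for the ring of $d\times d$ matrices over a field $\LL$. If $f$ is a function on $\LL$ and $s\in\LL$, the \emph{dilate} $D_sf$ is the function $t\mapsto f(st)$. If $f$ is matrix-valued, $f_{ij}$ is its $(i,j)$ entry.

The following facts are standard; see \cite[Chapter 14]{Mi}. A unipotent group $U$ over $\LL$ is $\LL$-isomorphic to a closed subgroup of a group of upper unitriangular matrices. Its Lie algebra $\uu$, which we regard as a Lie algebra over $\LL$, then consists of strictly upper triangular matrices and is nilpotent.

Assume that $\Char\LL=0$. Then the matrix exponential is a bijection $\exp:\uu\to U(\LL)$. If $Z\in\uu$ is central and non-zero, then $t\mapsto\exp(tZ)$ parametrises a one-dimensional central $\LL$-subgroup $C$ of $U$, and $U/C$ is a unipotent group with Lie algebra $\uu/\LL Z$. The exponential maps identify $U(\LL)\to(U/C)(\LL)$ with the projection $\uu\to\uu/\LL Z$. Hence
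\begin{equation}\label{quot}
U(\LL)/\exp(\LL Z)\simeq(U/C)(\LL).
\end{equation}

\section{Preliminary results}

We first extract a commutator relation from a homomorphism with non-abelian image.

\begin{prop}\label{heis}
Let $U$ be a unipotent group over a field $\LL$ of characteristic zero, let $H$ be any group, and let $\phi:U(\LL)\to H$ be a homomorphism with non-abelian image. Then there are homomorphisms $a,b,c:(\LL,+)\to H$, with $c$ non-trivial, such that
\begin{equation}\label{rel}
c(st)=a(s)\,b(t)\,a(-s)\,b(-t)\qquad\text{for all } s,t\in\LL.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $\dim U$, the case $\dim U=0$ being vacuous. As $U(\LL)=\exp\uu$ is not abelian, the nilpotent Lie algebra $\uu$ is not abelian. The last non-zero term of its lower central series is therefore central and spanned by brackets, so we can choose $X,Y\in\uu$ with $Z=[X,Y]$ central and non-zero. Then
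\[
\exp(sX)\,(tY)\,\exp(-sX)=e^{s\,{\rm ad}X}(tY)=stZ+tY.
\]
Exponentiating, and using that $Z$ commutes with $Y$, we get
\[
\exp(sX)\exp(tY)\exp(-sX)=\exp(stZ)\exp(tY).
\]
Thus $a(t)=\phi(\exp tX)$, $b(t)=\phi(\exp tY)$ and $c(t)=\phi(\exp tZ)$ satisfy \eqref{rel}. If $c$ is non-trivial we are done. Otherwise, by \eqref{quot}, $\phi$ induces a homomorphism $(U/C)(\LL)\to H$ with the same image, and the induction hypothesis applies to it.
\end{proof}

The next lemma produces the ring homomorphism.

\begin{lemma}[{cf.\ \cite[Lemma 4.1]{Ch}}]\label{dilate}
Let $\delta:\LL_1\to\LL_2$ be a non-zero additive map between fields. If the $\LL_2$-span $W$ of the dilates $D_s\delta$, $s\in\LL_1$, has finite dimension $d$, then there is a non-zero ring homomorphism $\LL_1\to{\rm M}_d(\LL_2)$.
\end{lemma}

\begin{proof}
The operators $D_s$ are $\LL_2$-linear and satisfy $D_rD_s=D_{rs}$, so they preserve $W$. Every function in $W$ is additive, so $D_{r+s}=D_r+D_s$ on $W$. Hence $s\mapsto D_s|_W$ is a ring homomorphism $\LL_1\to{\rm End}_{\LL_2}(W)\simeq{\rm M}_d(\LL_2)$. It is non-zero because $D_1\delta=\delta\neq0$.
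\end{proof}

\section{Homomorphisms from unipotent groups}

We now prove the theorems stated in \S 1.

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\widetilde U(\LL_2)$ as a group of upper unitriangular $n\times n$ matrices over $\LL_2$. Suppose that the image of $\phi$ is not abelian, and take $a,b,c$ from Proposition \ref{heis}.

Since $c$ is non-trivial, there are indices $i<j$ for which the function $c_{ij}$ is not identically zero. Choose them with $j-i$ minimal. From $c(t+t')=c(t)c(t')$ we have
\[
c_{ij}(t+t')=c_{ij}(t)+c_{ij}(t')+\sum_{i<k<j}c_{ik}(t)\,c_{kj}(t'),
\]
and the last sum vanishes by minimality. So $c_{ij}:\LL_1\to\LL_2$ is additive.

The $(i,j)$ entry of \eqref{rel} reads
\begin{equation}\label{entry}
c_{ij}(st)=\sum_{k,l,m}a_{ik}(s)\,a_{lm}(-s)\cdot b_{kl}(t)\,b_{mj}(-t).
\end{equation}
Thus every dilate of $c_{ij}$ is an $\LL_2$-linear combination of the $n^3$ functions $t\mapsto b_{kl}(t)\,b_{mj}(-t)$. Lemma \ref{dilate}, with $\delta=c_{ij}$, gives a non-zero ring homomorphism $\LL_1\to{\rm M}_d(\LL_2)$. This contradicts the hypothesis.
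\end{proof}

\begin{proof}[Proof of Theorem \ref{card}]
Suppose that the image is not abelian, and take $a,b,c$ from Proposition \ref{heis}. Since $|H|<|\LL|$, there is an $s\neq0$ with $a(s)=1$. By \eqref{rel}, $c(st)=1$ for all $t\in\LL$. So $c$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose that the image is not abelian, and take $a,b,c:\LL_1\to{\rm GL}_n(\LL_2)$ from Proposition \ref{heis}. The proof of Theorem \ref{main} did not use the characteristic of $\LL_2$, and it used unitriangularity only for $c$. Commuting unipotent matrices can be made simultaneously upper unitriangular over $\LL_2$. So it suffices to show that every $c(t)$ is unipotent.

For this we work over an algebraic closure $\overline{\LL}_2$, and conjugate $a,b,c$ by a common matrix so that the commuting matrices $c(t)$ are upper triangular. Each diagonal entry $\chi=c_{ii}$ is then a character $(\LL_1,+)\to\overline{\LL}_2^{\,\times}$. Formula \eqref{entry} holds also for $j=i$, and shows that the characters $D_s\chi$ span a finite-dimensional space over $\overline{\LL}_2$. Distinct characters are linearly independent and $\LL_1$ is infinite, so $D_r\chi=D_s\chi$ for some $r\neq s$. Then $\chi((r-s)t)=1$ for all $t$, that is, $\chi=1$. Hence every $c(t)$ is unipotent.
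\end{proof}

\begin{rmk}
The hypothesis on the fields cannot be dropped, as observed in \cite[Remark 4.2]{Ch}. Let $\sigma:\LL_1\to{\rm M}_d(\LL_2)$ be a non-zero ring homomorphism. After restricting to the image of the idempotent $\sigma(1)$, we may assume that $\sigma$ is unital. Applying $\sigma$ to each entry then embeds the upper unitriangular $n\times n$ matrices over $\LL_1$ in the upper unitriangular $nd\times nd$ matrices over $\LL_2$.
\end{rmk}

\begin{rmk}
One could also reach Lemma \ref{dilate} through the Mal'cev correspondence; see \cite[Chapter 10]{Kh}, and \cite{Ta} for its use with real groups. In the setting of Theorem \ref{main} it says that $f=\log\circ\,\phi\circ\exp$ is a homomorphism of Lie rings, so that $f(st[X,Y])=[f(sX),f(tY)]$. That correspondence rests on inverting the Baker--Campbell--Hausdorff formula in every nilpotency class. Proposition \ref{heis} avoids this, since it only ever exponentiates a central bracket.
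\end{rmk}

\begin{thebibliography}{ScV}

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem[Ch]{Ch} P. Chatterjee, \emph{On abstract homomorphisms of algebraic groups}, arXiv:1511.06180 (2015).

\bibitem[KS]{KS} M. Kassabov and M. Sapir, \emph{Nonlinearity of matrix groups}, arXiv:0904.3153 (2009).

\bibitem[Kh]{Kh} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, London Math. Soc. Lecture Note Ser. \textbf{246}, Cambridge University Press, 1998.

\bibitem[Ma]{Ma} A. I. Mal'cev, \emph{Some correspondences between rings and groups} (Russian), Mat. Sb. (N.S.) \textbf{50(92)} (1960), 257--266.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Algebraic Groups}, Cambridge Stud. Adv. Math. \textbf{170}, Cambridge University Press, 2017.

\bibitem[Ra]{Ra} I. A. Rapinchuk, \emph{Abstract homomorphisms of algebraic groups and applications}, arXiv:1306.5495 (2013).

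\bibitem[ScV]{ScV} O. Schreier and B. L. van der Waerden, \emph{Die Automorphismen der projektiven Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{6} (1928), 303--322.

\bibitem[Ta]{Ta} T. Tatsuno, \emph{Abstract group automorphisms of two-step nilpotent Lie groups and partial automatic continuity}, arXiv:2401.15751 (2024).

\end{thebibliography}

\end{document}
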